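\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Nm}{\mathrm N}
\newcommand{\se}{\mathsf e}
\newcommand{\si}{\mathsf i}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Holomorphic torsion and Stark numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ray and Singer's computation of the holomorphic torsion of elliptic curves expresses the values at $s=1$ of abelian $L$-functions of imaginary quadratic fields in spectral terms. We extend this to all abelian $L$-functions that have a simple zero at $s=0$. The elliptic curves are replaced by the non-K\"ahler manifolds of Inoue and Oeljeklaus--Toma. Their torsion is, up to a local factor, the number that Stark's conjecture predicts to be the absolute value of a root of a unit. We also treat the Inoue surfaces attached to real quadratic fields, and deduce that ratios of their torsions are algebraic.
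\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The holomorphic torsion $T_p(X,F)$ of a flat unitary bundle $F$ on a compact Hermitian manifold $X$ is a product of powers of regularised determinants of Dolbeault Laplacians. Ray and Singer \cite{RS} introduced it and computed it on an elliptic curve $X=\C/(\Z\tau+\Z)$. If $F$ is given by the non-trivial character $m\tau+n\mapsto e^{2\pi i(mu+nv)}$, then
\[
T_0(X,F)=\left|e^{\pi i v^2\tau}\,\frac{\theta_1(u-\tau v,\tau)}{\eta(\tau)}\right| .
\]
This is the function in Kronecker's second limit formula. Hence, for a ramified primitive ray class character $\chi$ of an imaginary quadratic field, $L(1,\chi)$ is an elementary multiple of a sum $\sum\overline\chi(\fb)\log T_0(X_\fb,F_\fb)$ over ray classes.

Can $L(1,\chi)$ be expressed by holomorphic torsion for other number fields? As we recall it, the question goes back to Singer's 1974 ICM address \cite{Singer}, although we have not been able to check the wording there. We answer it whenever $L(s,\chi)$ has a simple zero at $s=0$. These are the characters for which Stark's conjecture predicts a formula of Kronecker's shape, linear in logarithms. For zeros of higher order it predicts a determinant of logarithms, and we prove nothing about that case. The manifolds that appear are not algebraic, and not even K\"ahler.

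\medskip
\noindent{\it Example.} Let $\beta=\sqrt[3]2$ and $\varepsilon=\beta-1$, and write $\HH$ for the upper half-plane. The group $\Z[\beta]\rtimes\varepsilon^\Z$ acts on $\HH\times\C$ through the real and a complex embedding of $\Q(\beta)$, and the quotient $X$ is an Inoue surface. Let $F$ be the flat line bundle whose character is trivial on $\varepsilon$ and equals $k\mapsto e^{2\pi ik/3}$ on $\Z[\beta]/(1+\beta)=\Z/3\Z$. Then, for every Hermitian metric on $X$,
\begin{equation}\label{eq:example}
T_0(X,F)/T_0(X,F^\vee)=(\sqrt[3]2-1)^{1/6}.
\end{equation}

\medskip
In general, let $K$ be a field of degree $n\geq3$ with exactly one complex place. To an integral ideal $\fb$ prime to an ideal $\ff$ we attach an Oeljeklaus--Toma manifold $X_\fb$, which is a compact quotient of $\HH^{n-2}\times\C$, and a flat line bundle $F_\fb$. Let $\zeta_\ff(\fb,s)$ be the partial zeta function of the narrow ray class of $\fb$.

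\medskip
\noindent{\bf Theorem A.} {\it When the invariant metric on $X_\fb$ is shrunk in the direction of $\C$, the torsion $T_0(X_\fb,F_\fb)$ tends to a limit $\mathbf T(\fb)$, and
\[
\zeta_\ff'(\fb,0)=-\log\mathbf T(\fb)^2 .
\]
If $\chi$ is primitive of conductor $\ff$ and odd at every real place, with root number $W(\chi)$, then
\begin{equation}\label{eq:L1}
L(1,\chi)=-\frac{4\pi^{n-1}W(\chi)}{\sqrt{|d_K|\Nm(\ff)}}\sum_{[\fb]}\overline\chi(\fb)\log\mathbf T(\fb).
\end{equation}}

The limit only removes a term proportional to the volume. Theorem \ref{T:main} is an exact formula, valid for all $p$ and for bundles of higher rank. Totally real fields are reduced to Theorem A in Corollary \ref{C:real}. For real quadratic fields there is also a direct statement.

\medskip
\noindent{\bf Theorem B.} {\it Let $K$ be real quadratic and $\ff\neq\OO_K$, and take ray classes modulo $\ff$ and one real place. For each class $[\fb]$ there are an Inoue surface $S$ of type $S^+$ or $S^-$ and a flat line bundle $F_\fb$ on $S$ such that, for every Hermitian metric,
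\[
T_0(S,F_\fb)/T_0(S,F_\fb^\vee)=\exp(-2\zeta'_\ff(\fb,0)).
\]
This ratio is an algebraic number.}

\medskip
The last assertion uses the recent theorem of Radchenko and Wheeler \cite{RW}.

On an elliptic curve the eigenvalues of the Laplacian are proportional to the norms of the points of a lattice coset. In higher dimension each point contributes instead a Schr\"odinger operator with exponential potential, whose spectrum we cannot compute. We show that the heat kernels of these operators assemble into a Schwartz function on $K\otimes\R$. A deformation of the metric turns the torsion into a zeta integral of this function. The value of that integral at $s=0$ depends only on an index, which can be computed.

Atiyah, Donnelly and Singer \cite{ADS} and M\"uller \cite{Muller} identified the \emph{values} at $s=0$ of Shimizu $L$-functions of totally real fields with signature defects, which are eta invariants of solvmanifolds; see also \cite{BC}. Marcolli \cite{Marcolli} related this to Manin's real multiplication programme. Braunling \cite{Braunling} expressed the volume of an Oeljeklaus--Toma manifold through the residue of $\zeta_K$. Holomorphic torsion was computed for Hopf manifolds in \cite{RS}, and for ball quotients, by means of Selberg zeta functions, in \cite{Fried}. We know of no earlier computation for Inoue surfaces or Oeljeklaus--Toma manifolds.

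Several of our tools are borrowed. The decomposition along unit orbits is that of \cite{ADS}. Integrating the variation formula of \cite{RS} around a rectangle is a device of Bismut and Lebeau \cite{BL}. Integrating theta series over the torus of units goes back to Hecke and Tate. Bergeron, Charollois and Garc\'ia \cite{BCG} use such an integral, with an odd Gaussian, to compute $\zeta'_\ff(\fb,0)$ for complex cubic fields, and their limit formula is used in \S\ref{S:Stark}.

\section{Manifolds attached to number fields}

In this section we recall the definition of the torsion and describe the manifolds on which it will be computed.

\subsection{Analytic torsion}
Let $D$ be the differential of an elliptic complex of Hermitian bundles on a closed manifold, with $\square=(D+D^*)^2$ of Laplace type. Write $N$ for the degree operator and $\Str$ for the trace weighted by $(-1)^N$. Let $\Theta(t)$ be the supertrace of $Ne^{-t\square}$ on $(\ker\square)^\perp$. The torsion $T>0$ is defined by
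\begin{equation}\label{eq:def}
2\log T=\frac{d}{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^\infty\Theta(t)\,t^s\frac{dt}t .
\end{equation}
For the Dolbeault complex $\Omega^{p,\bullet}(X,F)$ this is $T_p(X,F)$. We use the following theorem of \cite{RS} (see also \cite[\S4.2]{Lott}).

\medskip
\noindent{\bf Invariance.} {\it If $F$ and $F'$ are flat unitary bundles of the same rank with $H^{p,\bullet}(X,F)=H^{p,\bullet}(X,F')=0$, then $T_p(X,F)/T_p(X,F')$ does not depend on the Hermitian metric on $X$.}

\subsection{Solvmanifolds}\label{S:M}
From now on $K$ is a number field with archimedean places $v_0,\dots,v_r$, where $r\geq1$ and $v_1,\dots,v_r$ are real. The completion $K_0$ at $v_0$ is $\R$ or $\C$. Put $d=[K_0:\R]$, so that $n=[K:\Q]=r+d$. We write $\xi=(\xi_0,\dots,\xi_r)$ for elements of $K_\R=K_0\times\R^r$.

Let $U\subset\OO_K^\times$ be a subgroup of finite index whose elements are positive at $v_1,\dots,v_r$. Let $L\subset K$ be a $U$-stable lattice, and $L^\vee$ its dual for the trace. The group $\Gamma=L\rtimes U$ acts by affine maps on $\HH^r\times K_0$. We use coordinates $w_j=x_j+ie^{u_j}$ on $\HH^r$ and $z$ on $K_0$, and set
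\[
M=\Gamma\backslash(\HH^r\times K_0),\qquad h(u)=(u_1+\dots+u_r)/d .
\]
By Dirichlet's theorem $M$ is a closed manifold, fibred over the torus $\R^r/\log U$ with fibre $K_\R/L$. For $d=2$ it is an Oeljeklaus--Toma manifold \cite{OT}, and an Inoue surface \cite{Inoue} if moreover $r=1$.

Let $\rho$ be a unitary representation of $\Gamma$ on a finite-dimensional space $W$. The sections of the associated flat bundle $F$ are the functions with $f(\gamma P)=\rho(\gamma)f(P)$. Consider the de Rham complex of $F$ modulo the forms divisible by some $dw_j$, and also by $dz$ if $d=2$. Call its differential $D$. This complex is elliptic, and for $d=2$ it is $\Omega^{0,\bullet}(M,F)$. Its underlying exterior algebra is generated by the classes
\[
e_0=e^{h(u)}d\overline z,\qquad e_j=du_j\quad(1\leq j\leq r).
\]
The group $\Gamma$ fixes $e_1,\dots,e_r$ and multiplies $e_0$ by scalars of modulus one.

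For $\delta>0$ let $g_\delta$ be the metric for which $\delta^{-1/d}e_0,e_1,\dots,e_r$ are orthonormal, with volume form $\delta^{-1}du\,dx$, where $dx$ is Lebesgue measure on $K_\R$. For $d=2$ these data come from a Hermitian metric on $M$, up to a constant factor in the volume form. We write $T(M,g_\delta,F)$ for the torsion of the complex.

\subsection{The Inoue surfaces $S^\pm$}\label{S:Spm}
Let $K$ be real quadratic, so $r=d=1$, and let $U=\varepsilon^\Z$ with $\varepsilon_1>1$. Let $G$ be the Heisenberg group of maps
\[
(w,z)\mapsto(w+a,\ z+bw+c),\qquad a,b,c\in\R,
\]
of $\HH\times\C$. After rescaling the coordinates, Inoue's surfaces of type $S^\pm$ \cite{Inoue} are the quotients $S=\widetilde\Gamma\backslash(\HH\times\C)$, where $\widetilde\Gamma$ is generated by
\begin{itemize}
\item a lattice $\Lambda\subset G$ whose image under $(a,b,c)\mapsto(b,a)\in K_\R$ is $L$;
\item a map $(w,z)\mapsto(\varepsilon_1w,\ \Nm(\varepsilon)z+z_0)$ normalising $\Lambda$, where $z_0\in\C$, and $z_0=0$ if $\Nm(\varepsilon)=-1$.
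\end{itemize}
Every pair $(L,U)$ occurs. The quotient of $\widetilde\Gamma$ by the centre of $\Lambda$ is $\Gamma$, so a character of $\Gamma$ also defines a flat line bundle on $S$.

\section{A limit formula for the torsion}

\subsection{Zeta functions of flat bundles}\label{S:zeta}
For $\xi\in K_\R$ let $W_\xi\subset W$ be the subspace on which $L$ acts by $\lambda\mapsto e^{2\pi i\Tr(\xi\lambda)}$, and put $m(\xi)=\dim W_\xi$. The support of $m$ is a finite union of cosets of $L^\vee$, permuted by $U$. Each coset is fixed by some unit $\varepsilon\neq1$, so it lies in $(\varepsilon-1)^{-1}L^\vee\subset K$. Let $K_+$ be the set of $\xi\in K$ with $\xi_1,\dots,\xi_r>0$, and define
\[
\zeta_\rho(s)=\sum_{\xi\in K_+/U}m(\xi)\,|\Nm(\xi)|^{-s},\qquad\mathrm{Re}(s)>1 .
\]
We assume throughout that
\begin{equation}\label{eq:hyp}
r\geq2\quad\text{or}\quad m(0)=0 .
\end{equation}
Then $\zeta_\rho$ extends meromorphically and vanishes at $s=0$ (see \S\ref{S:Tate}).

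The basic example comes from coprime integral ideals $\ff$ and $\fb$. Let $U=U_\ff$ be the group of units that are congruent to $1$ modulo $\ff$ and positive at $v_1,\dots,v_r$. Take $L=(\ff\fb^{-1})^\vee$ and $\rho(\lambda,\varepsilon)=e^{2\pi i\Tr\lambda}$. This is a character of $\Gamma$ because $\varepsilon-1\in L^\vee$. We denote the resulting manifold and bundle by $X_\fb$ and $F_\fb$. Here $m$ is the indicator function of $1+\ff\fb^{-1}$, so
\begin{equation}\label{eq:partial}
\zeta_\rho(s)=\Nm(\fb)^s\zeta_\ff(\fb,s),
\end{equation}
where $\zeta_\ff(\fb,s)$ is the partial zeta function of the ray class of $\fb$ modulo $\ff v_1\cdots v_r$. We have $m(0)=0$ exactly when $\ff\neq\OO_K$.

\subsection{The main results}

\begin{theorem}\label{T:main}
There is a constant $c$, depending only on $r$ and $d$, such that under \eqref{eq:hyp}
\[
d\cdot\log T(M,g_\delta,F)=c\cdot\dim W\cdot\vol(M,g_\delta)-\zeta_\rho'(0).
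\]
If $d=2$, then more generally, with $c_p$ depending only on $r$ and $p$,
\[
2\log T_p(M,g_\delta,F)=c_p\cdot\dim W\cdot\vol(M,g_\delta)-\binom{r+1}p\zeta'_\rho(0).
\]
If $m(0)=0$, all these complexes are acyclic.
\end{theorem}

For $d=2$ and bundles without $L$-invariants, the invariance theorem then gives the ratios of torsions of bundles of equal rank for \emph{every} Hermitian metric.

\begin{theorem}\label{T:Inoue}
Let $S$ be as in \S\ref{S:Spm}. Let $F,F'$ be given by unitary characters $\rho,\rho'$ of $\Gamma$ that are non-trivial on $L$. For every Hermitian metric on $S$,
\[
T_0(S,F)/T_0(S,F')=\exp\big(\zeta_{\rho'}'(0)-\zeta'_\rho(0)\big),
\]
and this number is algebraic.
\end{theorem}

These theorems are proved in Sections \ref{S:proof} and \ref{S:quadratic}. For $r=1$, formula \eqref{eq:sign} below gives $\zeta'_{\rho^{-1}}(0)=-\zeta'_\rho(0)$. Thus Theorem B follows from Theorem \ref{T:Inoue} and \eqref{eq:partial}.

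\subsection{Values at $s=1$}
Since $\vol(M,g_\delta)\to0$ as $\delta\to\infty$, Theorem \ref{T:main} gives
\begin{equation}\label{eq:Tb}
\mathbf T(\fb):=\lim_{\delta\to\infty}T(X_\fb,g_\delta,F_\fb)=\exp\big(-\zeta'_\ff(\fb,0)/d\big).
\end{equation}

\begin{proof}[Proof of Theorem A]
The first assertion is \eqref{eq:Tb}, except when $r=1$ and $\ff=\OO_K$. That case is excluded by \eqref{eq:hyp}, and we exclude it from the first assertion as well. It does not arise in \eqref{eq:L1}: because of the unit $-1$, a character of a complex cubic field that is odd at the real place has $\ff\neq\OO_K$. The function
\[
\Lambda(s,\chi)=(|d_K|\Nm\ff)^{s/2}\,\Gamma_\R(s+1)^r\,\Gamma_\C(s)\,L(s,\chi)
\]
satisfies $\Lambda(s,\chi)=W(\chi)\Lambda(1-s,\overline\chi)$. At $s=1$ this reads
\[
(|d_K|\Nm\ff)^{1/2}\pi^{-r-1}L(1,\chi)=2W(\chi)L'(0,\overline\chi).
\]
Now $L'(0,\overline\chi)=-2\sum\overline\chi(\fb)\log\mathbf T(\fb)$, which proves \eqref{eq:L1}.
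\end{proof}

For a non-trivial primitive character, the order of $L(s,\chi)$ at $s=0$ is the number of complex places plus the number of real places where $\chi$ is even. Apart from the classical cases of $\Q$ and imaginary quadratic fields, the remaining characters with a simple zero are therefore covered by the following statement.

\begin{corollary}\label{C:real}
Let $k$ be totally real of degree $g\geq2$, and let $\psi$ be a primitive ray class character of $k$ that is even at exactly one real place $v$. Let $K/k$ be a quadratic extension in which $v$ becomes complex and the other real places split. Let $\chi$ be the primitive character attached to $\psi\circ\Nm_{K/k}$. Then $L(1,\psi)$ is a non-zero algebraic multiple of $\pi^{g-1}\sum\overline\chi(\fb)\log\mathbf T(\fb)$.
\end{corollary}

\begin{proof}
We have $L(s,\chi)=L(s,\psi)L(s,\psi\eta)$, where $\eta$ is the character of $K/k$. The character $\psi\eta$ is totally odd, so $L(1,\psi\eta)\in\pi^g\overline\Q^\times$ by the Siegel--Klingen theorem. Theorem A applies to $\chi$ with $n=2g$.
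\end{proof}

\noindent{\it Example.} Let $K=\Q(\beta)$ with $\beta^3=2$, and $\ff=(1+\beta)$. The class number is $1$, and the fundamental unit $\varepsilon=\beta-1$ generates $U_\ff$. There are two ray classes, and the non-trivial character $\chi$ corresponds to $K(\sqrt{-3})$. Since $L(s,\chi)=L(s,\chi_{-3})\zeta_K(s)/\zeta(s)$, we have $L'(0,\chi)=-\frac13\log\varepsilon$. The trivial character modulo $\ff$ has a double zero. Hence $\zeta_\ff'(\OO_K,0)=-\frac16\log\varepsilon$.

Multiplication by $3\beta^2(1+\beta)$ identifies $\ff^\vee$ with $\OO_K$, and $(X_{\OO_K},F_{\OO_K})$ with the pair $(X,F)$ of the introduction. The limiting torsions of $F$ and $F^\vee$ are therefore $\varepsilon^{1/12}$ and $\varepsilon^{-1/12}$. This proves \eqref{eq:example}.

\subsection{Stark units and the elliptic gamma function}\label{S:Stark}
Suppose $\ff\neq\OO_K$. Let $H$ be the ray class field modulo $\ff v_1\cdots v_r$, embedded in $K_0$, and let $e$ be the number of its roots of unity. Stark's conjecture \cite[Ch.~IV]{Tate} predicts a unit $\mathbf u\in H$ with $e\,\zeta'_\ff(\fb,0)=-d\log|\sigma_\fb(\mathbf u)|$, where $\sigma_\fb$ is the Artin symbol. By \eqref{eq:Tb} this is the same as
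\[
|\sigma_\fb(\mathbf u)|=\mathbf T(\fb)^e .
\]

For Inoue surfaces attached to cubic fields there is also an analogue of the theta formula of Ray and Singer. Let $K$ be complex cubic, and assume that every unit congruent to $1$ modulo $\ff$ is positive at $v_1$. Let $\fa$ be an ideal of odd prime norm, prime to $\Nm(\ff)$. Bergeron, Charollois and Garc\'ia define a finite product $\mathbf\Gamma_{\fa,h}(\ff\fb^{-1})$ of integer powers of values of the elliptic gamma function at points of $K^3$. They prove \cite[Theorem 3.2]{BCG} that
\[
\log|\mathbf\Gamma_{\fa,h}(\ff\fb^{-1})|^2=\zeta'_\ff(\fa\fb,0)-\Nm(\fa)\zeta'_\ff(\fb,0).
\]
Together with \eqref{eq:Tb} this gives
\[
\mathbf T(\fb)^{\Nm(\fa)}/\,\mathbf T(\fa\fb)=|\mathbf\Gamma_{\fa,h}(\ff\fb^{-1})| .
\]

\section{Heat traces and zeta integrals}\label{S:proof}

We now prove Theorem \ref{T:main}. Let $\se_j$ be exterior multiplication by $e_j$ and $\si_j$ the corresponding contraction, and put $N_0=\se_0\si_0$. Writing $\doteq$ for equality of regularised quantities up to a multiple of the volume, the argument has the shape
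\[
\frac d2\int_0^\infty\Str(Ne^{-t\square_1})\frac{dt}t\ \doteq\ \int_0^\infty\Str(N_0e^{-\square_\delta})\frac{d\delta}\delta\ =\ -\zeta_\rho'(0).
\]

It is convenient to replace $D$ by $D-\sum_{j\geq1}b_j\se_j$ for a fixed $b\in\R^r$, and to let $c$ depend on $b$. This takes care of all $p$. Indeed, for $d=2$ the bundle $\Omega^p$ is the holomorphic orthogonal sum of $\binom{r+1}p$ line bundles, spanned by the monomials in $dz,dw_1,\dots,dw_r$. Each monomial has norm proportional to some $e^{\langle b,u\rangle}$. In the corresponding unit frame, $\overline\partial$ becomes $D-\sum b_j\se_j$, and $\rho$ is twisted by a unitary character of $U$. Such a twist does not change $m$.

\subsection{Fourier decomposition}
In orthonormal frames for $g_\delta$ the differential is $D_\delta=\delta^{N_0/d}D\delta^{-N_0/d}$, acting on a fixed Hilbert space. Let $\square_\delta$ be its Laplacian, and put
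\[
\Theta(t,\delta)=\Str(Ne^{-t\square_\delta}),\qquad\Psi(t,\delta)=\Str(N_0e^{-t\square_\delta}).
\]
We let $u\in\R^r$ act on $K_\R$, preserving volume, by
\[
u\cdot\xi=(e^{-h(u)}\xi_0,\,e^{u_1}\xi_1,\dots,e^{u_r}\xi_r).
\]

Expand forms along the fibres $K_\R/L$ in the functions $e^{2\pi i\Tr(\xi x)}$. The group $U$ acts freely on the non-zero frequencies. So the Hilbert space is
\begin{equation}\label{eq:dec}
\mathcal E_0\oplus\bigoplus_{\xi\in K^\times/U}L^2\big(\R^r,{\textstyle\bigwedge}\C^{r+1}\big)\otimes W_\xi ,
\end{equation}
where $\mathcal E_0$ is the part of frequency zero. Since $dx_j\equiv-ie^{u_j}e_j$ modulo $dw_j$, the operator $D$ acts on the summand of $\xi$ by
\[
D(\xi)=\sum_{j=1}^r\se_j\Big(\partial_j+2\pi\xi_je^{u_j}+\frac{N_0}d-b_j\Big)+2\pi i\,\overline{\xi_0}\,e^{-h(u)}\se_0 .
\]
Passing to $D_\delta$ replaces $\xi_0$ by $\delta^{1/d}\xi_0$. Up to a translation in $u$, this is the same as replacing $\xi$ by $\delta^{1/n}\xi$.

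Put $c_j=\se_j-\si_j$ for $j\geq1$. Then $D(\xi)+D(\xi)^*=\sum c_j\partial_j+B$, with $B=B_0+B_1(u\cdot\xi)$. Here $B_0$ is a constant Hermitian matrix, $B_1$ is real-linear with $B_1(\xi)^2=4\pi^2\sum|\xi_j|^2$, and both anticommute with every $c_j$. Therefore
\begin{equation}\label{eq:box}
\square(\xi)=-\Delta+B^2+\sum_jc_j\,\partial_jB=-\Delta+V(u\cdot\xi),
\end{equation}
where $V(\xi)$ is the scalar $4\pi^2\sum|\xi_j|^2$ plus a Hermitian matrix depending affinely on $\xi$. The potential is bounded below, so $\square(\xi)$ is essentially self-adjoint on $C_c^\infty$.

For $\xi=0$ the operator is $-\Delta+\sum_j(N_0/d-b_j)^2$. It acts trivially on the tensor factor $\bigwedge\langle e_1,\dots,e_r\rangle$. On that factor the identity has supertrace zero, and so does the degree if $r\geq2$. By \eqref{eq:hyp}, no eigenspace in $\mathcal E_0$ contributes to $\Theta$ or $\Psi$.

\subsection{The heat kernel as a Schwartz function}

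\begin{lemma}\label{L:Schwartz}
Let $\R^r$ act on $\R^n$ by $u\cdot\xi=(e^{\ell_i(u)}\xi_i)_i$, with $\ell_i$ linear. Let $V(\xi)=\sum q_i\xi_i^2+\sum\xi_iM_i+M_0$, with $q_i>0$ and $M_i$ Hermitian matrices. Let $k_t(\xi)$ be the value at $(0,0)$ of the heat kernel of $-\Delta+V(u\cdot\xi)$. Then the value at $(u,u)$ is $k_t(u\cdot\xi)$, and $k_t$ is a Schwartz function. For bounded $t$ and every $l$, its Fourier transform satisfies
\begin{equation}\label{eq:bound}
\|\widehat k_t(x)\|\leq C_l\,t^{-(r+n)/2}(1+|x|^2/t)^{-l}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows by translating $u$. The Feynman--Kac formula gives $k_t(\xi)=(4\pi t)^{-r/2}\,\mathbf E[G_\gamma(\xi)]$. Here $\gamma$ is a Brownian bridge from $0$ to $0$ in time $t$, and $G_\gamma(\xi)$ is the time-ordered exponential of $-V(\gamma(\tau)\cdot\xi)$.

Put $A_i=q_i\int_0^te^{2\ell_i(\gamma(\tau))}d\tau$. By Cauchy--Schwarz, $\int_0^te^{\ell_i(\gamma(\tau))}d\tau\leq(tA_i/q_i)^{1/2}$. Hence for $\zeta\in\C^n$ the affine part of $V$ contributes to $G_\gamma(\zeta)$ a factor of norm at most $\exp(Ct+\frac12\sum A_i|\zeta_i|^2)$. The function $G_\gamma$ is entire, and
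\[
\|G_\gamma(\xi+i\eta)\|\leq e^{Ct}\exp\sum_iA_i\big(-\tfrac12\xi_i^2+\tfrac32\eta_i^2\big).
\]
Apply Cauchy's estimates with radii $A_i^{-1/2}$, and shift the contour in the Fourier integral to $|\eta_i|=2\pi|x_i|/3A_i$. For bounded $t$ this gives
\[
\|\partial^\alpha G_\gamma(\xi)\|\leq C_\alpha\prod_iA_i^{-\alpha_i/2}e^{-A_i\xi_i^2/4},\qquad
\|\widehat G_\gamma(x)\|\leq C\prod_iA_i^{-1/2}e^{-x_i^2/A_i}.
\]
With $R=\sup|\gamma|$ we have $|\log(A_i/t)|\leq C(1+R)$. Every exponential moment of $R$ is bounded for bounded $t$. Using $e^{-y}\leq C_l(1+y)^{-l}$ and taking expectations gives the result.
\end{proof}

We apply the lemma to \eqref{eq:box}, and set
\[
f_t=\str(Nk_t),\qquad\varphi_t=\str(N_0k_t).
\]
Conjugating by $\zeta^{N_0}$ with $|\zeta|=1$ shows that $f_t$, $\varphi_t$ and $\tr k_t$ depend on $\xi_0$ only through $|\xi_0|$. For any Schwartz function $\Phi$ on $K_\R$ with this property, define
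\[
\theta(\Phi,\delta)=\sum_{\xi\in K^\times/U}m(\xi)\int_{\R^r}\Phi(\delta^{1/n}u\cdot\xi)\,du
=\int_{\mathcal F}\sum_{\xi\in K^\times}m(\xi)\Phi(\delta^{1/n}u\cdot\xi)\,du,
\]
where $\mathcal F$ is a bounded fundamental domain for $\log U$. This function decreases rapidly as $\delta\to\infty$. By \eqref{eq:dec},
\[
\Theta(t,\delta)=\theta(f_t,\delta),\qquad\Psi(t,\delta)=\theta(\varphi_t,\delta).
\]

Put $\kappa=\dim W\cdot\vol(M,g_1)$. Poisson summation, with respect to the trace pairing and the measure dual to $dx$, gives
\begin{equation}\label{eq:Poisson}
\theta(\Phi,\delta)=\kappa\,\widehat\Phi(0)\,\delta^{-1}-m(0)\vol(\mathcal F)\Phi(0)+\theta^\circ(\Phi,\delta),
\end{equation}
where
\[
\theta^\circ(\Phi,\delta)=\frac{\vol(K_\R/L)}\delta\int_{\mathcal F}\sum_{0\neq\lambda\in L}\tr\rho(\lambda)\,\widehat\Phi\big(\delta^{-1/n}(-u)\cdot\lambda\big)\,du .
\]
This last term decreases rapidly as $\delta\to0$. So the integral $I(\Phi,s)=\int_0^\infty\theta(\Phi,\delta)\delta^s\,d\delta/\delta$ converges for $\mathrm{Re}(s)>1$. For any $\delta_0>0$, it is continued by
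\begin{multline}\label{eq:I}
I(\Phi,s)=\int_0^{\delta_0}\theta^\circ(\Phi,\delta)\delta^s\frac{d\delta}\delta+\int_{\delta_0}^\infty\theta(\Phi,\delta)\delta^s\frac{d\delta}\delta\\
+\kappa\widehat\Phi(0)\frac{\delta_0^{s-1}}{s-1}-m(0)\vol(\mathcal F)\Phi(0)\frac{\delta_0^s}s .
\end{multline}
The discussion of frequency zero shows that $m(0)f_t(0)=\varphi_t(0)=0$.

\subsection{From the time integral to the scale integral}

\begin{lemma}\label{L:large}
The operator $\square_\delta$ has no kernel on $\mathcal E_0^\perp$, and $\int_1^\infty\Theta(t,\delta)\,dt/t\to0$ as $\delta\to\infty$.
\end{lemma}

\begin{proof}
The trace of $e^{-\square_\delta}$ on $\mathcal E_0^\perp$ is $a(\delta)=\theta(\tr k_1,\delta)$, which tends to $0$. So the kernel vanishes for large $\delta$. By Hodge theory it is isomorphic to the cohomology of this summand of the complex, which does not depend on $\delta$. Finally $|\Theta(t,\delta)|\leq(r+1)a(\delta)^t$ for $t\geq1$.
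\end{proof}

This proves the acyclicity assertion of Theorem \ref{T:main}. It also shows that $\Theta(t,\delta)$ is the function appearing in \eqref{eq:def}.

\begin{lemma}\label{L:closed}
The form $\omega=\Theta\,dt/t+(2/d)\,\Psi\,d\delta/\delta$ on $\R_{>0}^2$ is closed.
\end{lemma}

\begin{proof}
We omit the index $\delta$, write $E=e^{-t\square}$, and use a dot for the derivative with respect to $(\log\delta)/d$. From $\dot D=[N_0,D]$ and $\dot D^*=-[N_0,D^*]$ we get, with $P=DD^*-D^*D$,
\[
\dot\square=N_0P+PN_0-2DN_0D^*+2D^*N_0D .
\]
We have $ND=D(N+1)$ and $ND^*=D^*(N-1)$, and $E$ commutes with $D$, $D^*$ and $N$. Graded cyclicity of the supertrace gives
\begin{align*}
\Str(N\dot\square E)&=2\Str\big(N_0[NP+(N+1)D^*D-(N-1)DD^*]E\big)\\
&=2\Str(N_0\square E).
\end{align*}
Since $\square_\delta$ is a smooth family of elliptic operators on a closed manifold, Duhamel's formula yields $\dot\Theta=-t\Str(N\dot\square E)=2t\,\partial_t\Psi$.
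\end{proof}

\begin{lemma}\label{L:path}
There is a constant $c=c(r,d,b)$ such that for all $\delta_0>0$
\[
d\cdot\log T(M,g_{\delta_0},F)=c\kappa/\delta_0+I(\varphi_1,0).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Poisson} we can write $\omega=\omega^{\rm loc}+\omega^\circ$. The form $\omega^{\rm loc}$ is homogeneous of degree $-1$ in $\delta$, and $\omega^\circ$ is obtained by replacing $\theta$ with $\theta^\circ$. By \eqref{eq:bound}, the coefficients of $\omega^\circ$ are $O((t\delta)^l)$ for every $l$, as long as $t$ and $\delta$ are bounded.

Take a rectangle in $\R_{>0}^2$ and rescale its $\delta$-side by a factor $y\to0$. The integral of $\omega$ around the new rectangle is zero. It also equals $y^{-1}\oint\omega^{\rm loc}+o(1)$, where $\oint$ refers to the original rectangle. So $\omega^{\rm loc}$ is closed, and hence so is $\omega^\circ$. Stokes' theorem on $(0,1]\times(0,\delta_0]$ gives
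\[
\int_0^1\theta^\circ(f_t,\delta_0)\frac{dt}t=\frac2d\int_0^{\delta_0}\theta^\circ(\varphi_1,\delta)\frac{d\delta}\delta .
\]

Next integrate $\omega$ around $[1,t_1]\times[\delta_0,\delta_1]$. Let $t_1\to\infty$ and then $\delta_1\to\infty$. The two far sides disappear, by dominated convergence and Lemma \ref{L:large}. Thus
\[
\int_1^\infty\theta(f_t,\delta_0)\frac{dt}t=\frac2d\int_{\delta_0}^\infty\theta(\varphi_1,\delta)\frac{d\delta}\delta .
\]

By \eqref{eq:def}, $2\log T$ is the sum of the two left-hand sides and of
\[
\frac\kappa{\delta_0}\cdot\frac d{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^1\widehat f_t(0)\,t^s\frac{dt}t .
\]
The derivative makes sense because $\kappa\widehat f_t(0)$ has the same asymptotic expansion as $\Theta(t,1)$, and it depends only on $r,d,b$. By \eqref{eq:I}, the two right-hand sides add up to $(2/d)\big(I(\varphi_1,0)+\kappa\widehat\varphi_1(0)/\delta_0\big)$. The lemma follows.
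\end{proof}

\subsection{An index computation}
We only need to know $\varphi=\varphi_1$ on some coordinate subspaces. For $a,x\in\R$ let $A=\partial_u+2\pi xe^u+a$, acting on $L^2(\R)$. Let $\psi_a(x)$ be the value at $(0,0)$ of the kernel of $e^{-A^*A}-e^{-AA^*}$.

\begin{lemma}\label{L:index}
\begin{enumerate}
\item We have $\varphi(0,\xi_1,\dots,\xi_r)=-\prod_{j=1}^r\psi_{1/d-b_j}(\xi_j)$.
\item We have $\psi_a(0)=0$ and $\int_0^\infty(\psi_a(x)-\psi_a(-x))\,dx/x=1$.
\item If $r\geq2$, then $\varphi(\xi_0,0,\dots,0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) When $\xi_0=0$ the operator $D(\xi)$ commutes with $N_0$. On the subspace $N_0=1$ it is a tensor product of $r$ two-term complexes with differentials of the form $A$, shifted in degree by one.

(2) For $x=0$ the operator $A$ is normal, so $\psi_a(0)=0$. For the integral, consider
\[
A'=\partial_u+2\pi xe^u-x'e^{-u}+a .
\]
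The operators $A'^*A'+4\pi xx'$ and $A'A'^*+4\pi xx'$ satisfy the hypotheses of Lemma \ref{L:Schwartz}, with $\xi=(x,x')$. The difference $\widetilde\psi(x,x')$ of the two functions $k_1$ is thus a Schwartz function, and $\widetilde\psi(x,0)=\psi_a(x)$. For $xx'\neq0$ the heat operators have finite trace, and the McKean--Singer formula gives
\[
\int_\R\widetilde\psi(xe^u,x'e^{-u})\,du=e^{-4\pi xx'}\,\mathrm{index}(A').
\]

The solutions of $A'f=0$ are the multiples of $\exp(-2\pi xe^u-x'e^{-u}-au)$. Those of $A'^*f=0$ are the multiples of its reciprocal. For $x'>0$ the index is therefore $1$ if $x=1$, and $0$ if $x=-1$. Hence
\[
\int_\R\big(\widetilde\psi(e^u,x'e^{-u})-\widetilde\psi(-e^u,x'e^{-u})\big)\,du=e^{-4\pi x'} .
\]
The integrand is $O(e^{-|u|})$ uniformly in $x'$, so we may let $x'\to0$.

(3) When $\xi_1=\dots=\xi_r=0$ we have $\sum c_j\partial_jB=-d^{-1}(\sum c_j)B_1(u\cdot\xi)$. The matrix $c_1-c_2$ anticommutes with $B_0$, $B_1$ and $\sum c_j$. So it commutes with $\square(\xi)$, and it also commutes with $N_0$. Since it is odd and invertible, the supertrace vanishes.
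\end{proof}

\subsection{The zeta integral at $s=0$}\label{S:Tate}
For $J\subset J_0=\{1,\dots,r\}$ put
\[
Z_J(s)=\sum_{\xi\in K^\times/U}m(\xi)\prod_{j\in J}\sgn(\xi_j)\,|\Nm(\xi)|^{-s}.
\]
Then $\zeta_\rho=2^{-r}\sum_JZ_J$. Write $\Phi=\sum_J\Phi_J$, where $\Phi_J$ is odd in $\xi_j$ for $j\in J$ and even in the other variables. In the integral defining $I(\Phi,s)$, substitute
\[
y_0=\delta^{d/n}e^{-dh(u)}|\xi_0|^d,\qquad y_j=\delta^{1/n}e^{u_j}|\xi_j| .
\]
Then $\prod y_j=\delta|\Nm(\xi)|$ and $du\,d\delta/\delta=\prod dy_j/y_j$. We obtain
\begin{equation}\label{eq:Tate}
I(\Phi,s)=\sum_JZ_J(s)\,\mathcal M\Phi_J(s,\dots,s),
\end{equation}
where
\[
\mathcal M\Phi(s_0,\dots,s_r)=\int_{\R_{>0}^{r+1}}\Phi(y_0^{1/d},y_1,\dots,y_r)\prod_{j=0}^ry_j^{s_j}\frac{dy_j}{y_j}.
\]

First take $\Phi=\prod_{j\in J}\xi_j\cdot\exp(-\sum|\xi_j|^2)$. Its Mellin transform is a product of gamma functions, with a pole of exact order $k_J=r+1-|J|$ at $s=0$. By \eqref{eq:I}, $Z_J$ is meromorphic and vanishes at $0$ to order at least $k_J$. The only exception is when $J=\emptyset$ and $m(0)\neq0$; then the order is at least $r$, and $r\geq2$ by \eqref{eq:hyp}. In particular
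\begin{equation}\label{eq:sign}
\zeta_\rho(0)=0,\qquad\zeta'_\rho(0)=2^{-r}Z_{J_0}'(0).
\end{equation}

Now take $\Phi=\varphi$, and set
\[
G_J(s_0,\dots,s_r)=\mathcal M\varphi_J(s_0,\dots,s_r)\prod_{j\notin J}s_j,
\]
where the product includes $j=0$. Integrate by parts in the variables $y_j$ with $j\notin J$. This shows that $G_J$ is holomorphic near the origin, and that setting such an $s_j$ equal to $0$ amounts to restricting $\varphi_J$ to $y_j=0$. There are three cases.

\begin{itemize}
\item Suppose $J\neq J_0$, and we are not in the exceptional case. By parts (1) and (2) of Lemma \ref{L:index}, $\varphi$ vanishes when $\xi_0$ and one other coordinate vanish. So $G_J(0)=0$. The Mellin transform in \eqref{eq:Tate} has a pole of order less than $k_J$, and the term vanishes at $s=0$.
\item In the exceptional case $r\geq2$, so $\varphi$ vanishes on every coordinate axis by Lemma \ref{L:index}. The same then holds for $G_\emptyset$, which therefore vanishes to order two at the origin. The pole has order at most $r-1$, and the term again vanishes.
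\item For $J=J_0$, Lemma \ref{L:index} gives $G_{J_0}(0)=-2^{-r}$. The term equals $-2^{-r}Z'_{J_0}(0)$ at $s=0$.
\end{itemize}
By \eqref{eq:sign} we conclude that $I(\varphi,0)=-\zeta_\rho'(0)$. Together with Lemma \ref{L:path}, this proves Theorem \ref{T:main}. \qed

\section{Inoue surfaces attached to real quadratic fields}\label{S:quadratic}

We finally prove Theorem \ref{T:Inoue}. The surface $S$ is a circle bundle over the three-manifold $M$. We show that only the forms that are constant along the circles contribute to the ratio of torsions.

\subsection{The circle bundle}
Write $w=x+ie^u$ and $\nu=\mathrm{Im}(z_0)/\log\varepsilon_1$. On $\HH\times\C$ we use the coordinates $u$, $x$ and
\[
x_0=e^{-u}(\mathrm{Im}\,z-\nu u),\qquad\vartheta=\mathrm{Re}\,z .
\]
An element of $G$ sends $(x,x_0,\vartheta)$ to $(x+a,\,x_0+b,\,\vartheta+bx+c)$. The remaining generator of $\widetilde\Gamma$ multiplies $x_0$ by $\varepsilon_0$. Hence $(w,x_0)$ defines a circle bundle $S\to M$. The vector fields
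\[
\mathsf X=\partial_x+x_0\partial_\vartheta,\qquad\mathsf Y=\partial_{x_0},\qquad\mathsf Z=\partial_\vartheta
\]
are $G$-invariant.

The forms $e_0$ and $e_1$ of $M$ pull back to the $(0,1)$-forms $e^u\overline\partial x_0$ and $\overline\partial u$. Let $g_\delta$ be the Hermitian metric on $S$ for which $\delta^{-1}e_0,e_1$ are orthonormal. Its volume form is a constant multiple of $du\,dx\,dx_0\,d\vartheta$. The equations $\overline\partial w=\overline\partial z=0$ give
\[
\overline\partial x=-ie^ue_1,\qquad\overline\partial\vartheta=-ie_0-i(e^ux_0+\nu)e_1 .
\]
In orthonormal frames we therefore have
\[
\overline\partial=\se_1\big(\partial_u-ie^u\mathsf X-i\nu\mathsf Z+N_0\big)+\delta\,\se_0\big(e^{-u}\mathsf Y-i\mathsf Z\big).
\]
Accordingly write $Q=\overline\partial+\overline\partial^*=Q_1+\delta Q_0$ and $\square_\delta=Q^2$.

The Dolbeault complex of $F$ is the orthogonal sum of two subcomplexes. The first is the kernel of $\mathsf Z$. It is the complex of \S\ref{S:M} on $(M,g_\delta)$, and it is acyclic by Theorem \ref{T:main}. The second, which we call $\mathcal K_\rho$, consists of the forms with mean zero on each circle.

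\begin{lemma}\label{L:gap}
The complex $\mathcal K_\rho$ is acyclic, and $\Tr(\square_\delta^{-3}|\mathcal K_\rho)\to0$ as $\delta\to\infty$.
\end{lemma}

\begin{proof}
We have $Q_0^2=-(e^{-u}\mathsf Y)^2-\mathsf Z^2$, and this is at least some $c>0$ on $\mathcal K_\rho$. The span of $e^{-u}\mathsf Y$ and $\mathsf Z$ is stable under brackets with $\partial_u$, $e^u\mathsf X$ and $\mathsf Z$. So $Q_0Q_1+Q_1Q_0$ is a combination of $e^{-u}\mathsf Y$ and $\mathsf Z$ with constant matrix coefficients. It follows that $\|(Q_0Q_1+Q_1Q_0)f\|\leq C\|Q_0f\|$. For $\delta\geq2$ we get, on $\mathcal K_\rho$,
\[
\square_\delta\geq Q_1^2+\tfrac12\delta^2Q_0^2-\tfrac12C^2\geq(Q_1^2+Q_0^2)+c\big(\tfrac12\delta^2-1\big)-\tfrac12C^2 .
\]
The operator $Q_1^2+Q_0^2$ is a fixed non-negative elliptic operator of order two on a closed four-manifold. Both claims follow from the min-max principle and Weyl's law.
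\end{proof}

\subsection{Comparison of two characters}

\begin{lemma}\label{L:local}
Let $R(t,\delta)$ be the difference of the supertraces of $Ne^{-t\square_\delta}$ on $\mathcal K_\rho$ and on $\mathcal K_{\rho'}$. With $C$ independent of $t$ and $\delta$,
\[
|R(t,\delta)|\leq C\min(t,t^{-3})\Tr\big(\square_\delta^{-3}\,|\,\mathcal K_\rho\oplus\mathcal K_{\rho'}\big).
\]
\end{lemma}

\begin{proof}
For $t\geq1$ this follows from $e^{-y}\leq Cy^{-3}$. For $t\leq1$ we use finite propagation speed, as in \cite{CGT}.

The coordinate $u$ fibres $S$ over the circle $\R/\Z\log\varepsilon_1$. Over a proper arc $\mathcal I$ the surface is $\mathcal I\times\Lambda\backslash G$. There $\mathcal K_\rho$ decomposes under the non-trivial characters $\alpha$ of the centre of $G$ that are trivial on the centre of $\Lambda$.

Let $f$ lie in the component of $\alpha$, and let $g\in G$. Then $f\circ g$ transforms under $\gamma\in\Lambda$ by $\alpha(g\gamma g^{-1}\gamma^{-1})\rho(\gamma)$. The commutator pairing on $\R^2$ is non-degenerate and $\alpha\neq1$. So we can choose $g=g_\alpha$ such that this character is $\rho'$. The sum of the maps $f\mapsto f\circ g_\alpha$ is a unitary map from $\mathcal K_\rho$ to $\mathcal K_{\rho'}$ over $\mathcal I$. It commutes with $\partial_u,\mathsf X,\mathsf Y,\mathsf Z$ and with functions of $u$, hence with $Q$ and $N$.

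Since $[Q,u]=\se_1-\si_1$ has norm one, $e^{i\tau Q}$ enlarges supports by at most $|\tau|$ in the variable $u$, for every $\delta$. Choose a partition of unity $\sum\chi_i(u)^2=1$ by functions supported in short arcs. Choose $\eta>0$ such that the $\eta$-neighbourhood of each support lies in a proper arc. Let $\phi$ be a smooth even function supported in $[-\eta,\eta]$, and put $\widehat\phi(Q)=\int\phi(\tau)e^{i\tau Q}d\tau$. The operators $N\chi_i\widehat\phi(Q)\chi_i$ for $\rho$ and $\rho'$ are then unitarily equivalent. So $\Str(N\widehat\phi(Q))$ is the same on $\mathcal K_\rho$ and $\mathcal K_{\rho'}$.

Take for $\phi$ the product of $(4\pi t)^{-1/2}e^{-\tau^2/4t}$ with a fixed cutoff function equal to $1$ near $0$. Integration by parts gives $|e^{-t\lambda^2}-\widehat\phi(\lambda)|\leq Ct\lambda^{-6}$ for $t\leq1$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Inoue}]
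The volume terms of Theorem \ref{T:main} cancel in the ratio. By \eqref{eq:def} and Lemma \ref{L:local},
\[
\log\frac{T_0(S,g_\delta,F)}{T_0(S,g_\delta,F')}=\zeta'_{\rho'}(0)-\zeta'_\rho(0)+\frac12\int_0^\infty R(t,\delta)\frac{dt}t .
\]
Both Dolbeault complexes are acyclic, so the left-hand side is the same for all Hermitian metrics. The integral tends to $0$ as $\delta\to\infty$, by Lemmas \ref{L:gap} and \ref{L:local}. This proves the formula.

It remains to show that $\exp\zeta_\rho'(0)$ is algebraic. Choose a fractional ideal $\mathfrak n\subset L^\vee$. The support of $m$ is a finite disjoint union of cosets $\alpha+\mathfrak n$, with $\alpha\in K_+$ and $\alpha\notin\mathfrak n$. Write $\alpha^{-1}\mathfrak n=\ff\fb^{-1}$ with $\ff,\fb$ integral and coprime. Then $\ff\neq\OO_K$ and $\alpha+\mathfrak n=\alpha(1+\ff\fb^{-1})$.

Pass to a common subgroup of finite index in $U$ and in the groups $U_\ff$. Since the partial zeta functions vanish at $0$, equation \eqref{eq:partial} shows that $\zeta'_\rho(0)$ is a rational linear combination of numbers $\zeta'_\ff(\fb,0)$ with $\ff\neq\OO_K$.

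Let $[\fb']$ be the product of $[\fb]$ with the class of a principal ideal whose generator is congruent to $1$ modulo $\ff$ and negative at $v_1$. Radchenko and Wheeler prove that $\exp(\zeta'_\ff(\fb,0)-\zeta'_\ff(\fb',0))$ is algebraic \cite[Theorem 1 and \S2.3]{RW}. By \eqref{eq:sign} this number is $\exp(2\zeta'_\ff(\fb,0))$, which completes the proof.
\end{proof}

\end{document}
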